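# A short proof of Gutman's embedding theorem, with the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutman proved that a system with the local marker property, mean dimension less than $d/36$ and periodic dimension less than $d/2$ embeds generically in the shift on $([0,1]^d)^{\mathbb Z}$. We give a short, self-contained proof, which also replaces $d/36$ by the optimal $d/2$. Its main algebraic input is that a triangular matrix with nonzero diagonal is invertible. We also prove Gutman's theorem on systems with a finite-dimensional non-wandering set, without his assumption that the set of periodic points is closed.

## 1. Introduction

Let $T$ be a homeomorphism of a nonempty compact metric space $X$, and let $d\ge1$ be an integer. A continuous map $f:X\to[0,1]^d$ induces the equivariant map
$$I_f:X\to([0,1]^d)^{\mathbb Z},\qquad I_f(x)=(f(T^nx))_{n\in\mathbb Z},$$
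which is an embedding as soon as it is injective.

A cover has *order* at most $k$ if no point lies in more than $k+1$ of its members. For a finite open cover $\alpha$, let $D(\alpha)$ be the least order of a finite open cover refining it. Then $\dim X=\sup_\alpha D(\alpha)$, and the mean dimension is
$$\operatorname{mdim}(X,T)=\sup_\alpha\lim_{n\to\infty}\frac{D(\alpha^n)}n,\qquad \alpha^n=\bigvee_{j=0}^{n-1}T^{-j}\alpha .$$
Let $P_p$ be the closed set of points of period at most $p$, and let $P=\bigcup_pP_p$. We write $\operatorname{perdim}(X,T)<d/2$ if $\dim P_p<dp/2$ for all $p\ge1$.

Call a set $F$ *$n$-free* if $F\cap T^jF=\emptyset$ for $0<j<n$. An orbit visits such a set at most once in any $n$ consecutive times. A set is *wandering* if it is $n$-free for all $n$. The *non-wandering set* $\Omega$ is the complement of the union of all open wandering sets.

A compact set $A$ *has markers* if for every $n$ there is an open $n$-free set whose iterates cover $A$. Such an $A$ contains no periodic point. The system has the *local marker property* if the set of pairs of distinct non-periodic points is a countable union of compact products $Z_i\times W_i$ such that each $Z_i\cup W_i$ has markers. The *marker property* is the stronger condition that $X$ itself has markers.

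**Theorem A.** *Suppose that $(X,T)$ has the local marker property, $\operatorname{mdim}(X,T)<d/2$ and $\operatorname{perdim}(X,T)<d/2$. Then $I_f$ is an embedding for a comeagre set of $f\in C(X,[0,1]^d)$.*

**Theorem B.** *The same conclusion holds for every system with $\dim\Omega<\infty$ and $\operatorname{perdim}(X,T)<d/2$.*

### Previous results

Gutman [G13, Theorem 6.2] proved Theorem A under the stronger hypothesis $\operatorname{mdim}(X,T)<d/36$, extending a theorem of Lindenstrauss [L99]. He deduced Theorem B when $P$ is closed [G13, Theorem 7.3]. His proof imports from [L99] a general position lemma for convex combinations of shifted blocks and a lemma that synchronizes two orbits. It needs a second construction for pairs with one periodic point, and it quotes [G15] for pairs of periodic points.

Lindenstrauss and Tsukamoto [LT] constructed minimal systems of mean dimension $d/2$ that do not embed, so the constant in Theorem A is optimal. They conjectured that the two dimension bounds alone imply embeddability. Dranishnikov and Levin [DL] disproved this. The main known results with the constant $1/2$ are the following.

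- Gutman [G15] treated finite-dimensional $X$. See [GLM] for general groups.
- Gutman and Tsukamoto [GT] treated minimal systems, and Gutman, Qiao and Tsukamoto [GQT] treated systems with the marker property. Both proofs use band-limited signals.
- Levin [Le] gave an elementary proof, with genericity, for minimal systems. It uses Kolmogorov–Ostrand covers and a computation of the mean dimension of the mapping torus.
- Naryshkin [N] treated free actions of amenable groups with the uniform Rokhlin property and comparison. Gutman and Liu [GL] proved genericity in that setting, using polynomial perturbations and semialgebraic geometry.
- Shi [S] proved generic embedding whenever Meyerovitch's dynamical dimension $\dim(X,T)$ is less than $d/2$. His proof analyzes the minors of banded block Toeplitz matrices by an uncrossing argument and Hall's marriage theorem. To obtain a statement about mean dimension, one adds Meyerovitch's theorem [M] that the two invariants agree under the marker property.

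The minimal and free settings do not allow periodic and non-periodic points to coexist. Shi's theorem does, but it does not contain Gutman's. For example, let $X$ be the one-point compactification of $\bigsqcup_{m\ge1}[0,1]^m\times\mathbb Z/(2m+1)$, with $T$ rotating the second factors. Every point is periodic, $\dim P_p<p/2$, and $D(\alpha^n)$ is bounded in $n$ for each $\alpha$. So Gutman's hypotheses hold with $d=1$. However, [M] gives $\dim(X,T)\ge\sup_p\frac1p\dim\operatorname{Fix}(T^p)=\frac12$.

### What is new

The main contribution is the proof. To my knowledge the constant $1/2$ under the local marker property, and Theorem B without closedness of $P$, have also not appeared before.

The proof first approximates $f$ by a map whose long orbit blocks lie in finitely many subspaces of low dimension. It then adds small multiples of translated bump functions. Two devices keep it short.

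1. Each bump function lives on a set that an orbit visits at most once in the relevant time window. The matrix comparing two orbits is then triangular (Lemma 2). No analysis of minors, matching or synchronization is needed, and the second point may be periodic.
2. One explicit function, a clock running at speed $1+1/M$, supplies both these sets and the approximation (Proposition 3). The slight excess in speed gives the sharp constant.

We use only Baire's theorem, Tietze's theorem, partitions of unity, the implicit function theorem, and the fact that a smooth image in $\mathbb R^m$ of a manifold of dimension less than $m$ is Lebesgue null. No earlier result on mean dimension or embeddings is used.

Several ideas are borrowed. Patching block approximations along a level function is due to Lindenstrauss [L99]; our clock replaces his random walk. Levin [Le] also spreads the cost of patching over different fractional parts. Perturbing a map with low-dimensional blocks by a convolution, or by translated cutoffs, is the scheme of [S] and [GL]. Counting rank against dimension is familiar from [SYC], and covers by a few towers from Rokhlin dimension [Sz]. Section 5 is a version of the tower argument of [J] and [G15]. The count in Section 6 is in the spirit of [L95].

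## 2. Conventions

We use maximum norms and work in $\mathcal C=C(X,\mathbb R^d)$. A property is *generic* if it holds on a comeagre subset of $\mathcal C$. It suffices to prove that $I_f$ is generically injective, because $C(X,(0,1)^d)$ is open in $\mathcal C$ and is open and dense in $C(X,[0,1]^d)$.

For compact $Z,W\subset X$, the condition $I_f(Z)\cap I_f(W)=\emptyset$ is open in $f$. Indeed, the set where it fails is the projection to $\mathcal C$ of a closed subset of $\mathcal C\times Z\times W$.

Write
$$B_nf(x)=(f(x),f(Tx),\dots,f(T^{n-1}x))\in\mathbb R^{dn}.$$

For real $k\geq 0$, call a subset of a finite-dimensional vector space *$k$-flat* if it lies in a finite union of affine subspaces of dimension at most $k$. Finite unions and linear images of $k$-flat sets are $k$-flat. The product of a $k$-flat set and an $l$-flat set is $(k+l)$-flat, and hence so is their difference set when they lie in the same space.

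**Lemma 1.** *Let $f\in\mathcal C$ and $\varepsilon>0$.*

(a) *If $Y\subset X$ is closed, $\dim Y\le k$ and $n\ge1$, then some continuous $G:Y\to\mathbb R^{dn}$ with $k$-flat image satisfies $\|G-B_nf|_Y\|<\varepsilon$.*

(b) *If $\operatorname{mdim}(X,T)<c$, then for some $N\ge1$, some continuous $G:X\to\mathbb R^{dN}$ with $cN$-flat image satisfies $\|G-B_Nf\|<\varepsilon$.*

*Proof.* Choose a finite open cover $\alpha$ of $X$ with $\operatorname{diam}f(U)<\varepsilon$ for all $U\in\alpha$. For (a), take a finite cover of $Y$ by nonempty relatively open sets $U$ that refines $\alpha^n$ and has order at most $k$. Choose points $y_U\in U$ and a subordinate partition of unity $(\psi_U)$, and put
$$G(y)=\sum_U\psi_U(y)\,B_nf(y_U).$$
Each $G(y)$ is a convex combination of at most $k+1$ of the finitely many vectors $B_nf(y_U)$, all within $\varepsilon$ of $B_nf(y)$. For (b), choose $N$ with $D(\alpha^N)\le cN$ and do the same on $X$. ∎

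## 3. The separation lemma

**Lemma 2.** *Let $Z,W\subset X$, $g\in\mathcal C$ and $M\ge1$. Let $\mathcal V$ be a finite family of open $2M$-free sets whose union contains $Z$ and misses $W$. Suppose that*

1. *$B_Mg(Z\cup W)$ is $k$-flat;*
2. *for each $z\in X$, at most $\ell$ pairs $(V,m)$ with $V\in\mathcal V$ and $|m|<M$ satisfy $T^mz\in V$;*
3. *$k+\ell<dM/2$.*

*Then there are $f\in\mathcal C$ arbitrarily close to $g$ with $B_Mf(Z)\cap B_Mf(W)=\emptyset$.*

*Proof.* Let $h_V(z)=\operatorname{dist}(z,X\setminus V)$. For a parameter $a=(a_{V,j})$ in $\mathcal A=(\mathbb R^d)^{\mathcal V\times\{0,\dots,M-1\}}$, put
$$f_a(z)=g(z)+\sum_{V\in\mathcal V}\sum_{j=0}^{M-1}h_V(T^{-j}z)\,a_{V,j}.$$
We show that almost every $a$ works. For $(x,y)\in Z\times W$, consider the affine map
$$\Lambda_{x,y}:\mathcal A\to\mathbb R^{dM},\qquad\Lambda_{x,y}(a)=B_Mf_a(x)-B_Mf_a(y).$$
Its components are
$$\Lambda_{x,y}(a)_n=b_n+\sum_{V,j}u_{V,n-j}\,a_{V,j}\qquad(0\le n<M),$$
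where $b=B_Mg(x)-B_Mg(y)$ and $u_{V,m}=h_V(T^mx)-h_V(T^my)$ for $|m|<M$.

*Each $\Lambda_{x,y}$ is onto.* Choose $V\in\mathcal V$ containing $x$. Since $y\notin V$, we have $u_{V,0}>0$. Since $V$ is $2M$-free, during the times $|m|<M$ the orbit of $x$ visits $V$ only at time $0$, and the orbit of $y$ visits $V$ at most once. So $u_{V,m}\ne0$ for at most one $m\ne0$. The $M\times M$ matrix $(u_{V,n-j})_{n,j}$ is therefore triangular with nonzero diagonal. Varying only $a_{V,0},\dots,a_{V,M-1}$ already gives all of $\mathbb R^{dM}$.

*There are few maps $\Lambda_{x,y}$.* The vector $b$ ranges over a $2k$-flat set. The vector $u$ has at most $2\ell$ nonzero entries, so it ranges over a $2\ell$-flat set. As $\Lambda_{x,y}$ depends linearly on $(b,u)$, all these maps lie in finitely many affine spaces $E$ of affine maps, each with $\dim E\le2k+2\ell<dM$.

For each such $E$, let $E^\circ$ be the open subset of surjective maps. The evaluation $(\Lambda,a)\mapsto\Lambda(a)$ is a submersion $E^\circ\times\mathcal A\to\mathbb R^{dM}$. Its zero set is thus empty or a manifold of dimension
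$$\dim E+\dim\mathcal A-dM<\dim\mathcal A,$$
and so projects to a null subset of $\mathcal A$. If $a$ avoids these finitely many null sets, then $\Lambda_{x,y}(a)\ne0$ for all $(x,y)\in Z\times W$. Such an $a$ can be taken arbitrarily small. ∎

## 4. Pairs containing a non-periodic point

**Proposition 3.** *Suppose that $\operatorname{mdim}(X,T)<d/2$, that the compact set $A$ has markers, and that $p\ge1$. Then generically $I_f(x)\ne I_f(y)$ for all $x\in A$ and $y\in A\cup P_p$ with $x\ne y$.*

*Proof.* Choose $c>\operatorname{mdim}(X,T)$ and an integer $q\geq1$ with $c+6/q<d/2$.

Points of $A$ are not periodic. So each pair in question has a compact neighbourhood $Z\times W$ in $A\times(A\cup P_p)$ such that $Z$ lies in an open $q$-free set $U\subset X$ disjoint from $W$. Countably many of these neighbourhoods cover all the pairs. Fix such $Z,W,U$, together with $f\in\mathcal C$ and $\varepsilon>0$. By Baire's theorem, it suffices to find $M$, $\mathcal V$ and $g$ as in Lemma 2 with $\|g-f\|<\varepsilon$.

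Take $N$ and $G=(G_0,\dots,G_{N-1})$ from Lemma 1(b). Choose a multiple $M\ge2$ of $q$ so large that the numbers
$$k=cM+8dN,\qquad \ell=6M/q$$
satisfy $k\ge dp$ and $k+\ell<dM/2$. Put $s=1+1/M$.

**Step 1: the clock.** Choose an open $2M$-free set $F$ whose iterates cover $A$. By compactness, after replacing $F$ by an iterate, $A\subset\bigcup_{j=0}^{m}T^jF$ for some $m$. Let $h(x)=\operatorname{dist}(x,X\setminus F)$, and for a constant $R>0$ define
$$\tau(x)=\min_{j\ge0}\bigl(js-R\,h(T^{-j}x)\bigr).$$
Only the integers $j\le R\max h$ matter, so $\tau$ is continuous. The function $\max_{0\le j\le m}h\circ T^{-j}$ has a positive minimum on $A$, so we can fix $R$ with $\tau<-2M$ on $A$.

Separating the term $j=0$ gives $\tau(x)=\min\{-Rh(x),\ \tau(T^{-1}x)+s\}$. Hence
$$\tau(x)\le\tau(T^{-1}x)+s,\quad\text{with equality if }x\notin F\text{ and }\tau(x)<0.\tag{1}$$

**Step 2: the family $\mathcal V$.** For $i\in\mathbb Z$, let $V_i$ be the set where the clock has just passed $i$:
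$$V_i=\{x:\ \tau(T^{-n}x)<i<\tau(x)\ \text{ for all }0<n<2M\}.$$
These sets are open, and only finitely many are nonempty. They are $2M$-free: if $x\in V_i$ and $0<n<2M$, then $\tau(T^{-n}x)<i$, so $T^{-n}x\notin V_i$. By (1), $x\in V_i$ forces $\tau(x)-s<i<\tau(x)$, so each point lies in at most two of them.

Suppose that $x\in A$ lies in none of the pairwise disjoint sets $T^jF$, $0\le j<2M$. Applying (1) successively to $x,T^{-1}x,\dots$ gives $\tau(T^{-n}x)=\tau(x)-ns$ for $0<n<2M$. As $s>1$, the interval $(\tau(x)-s,\tau(x))$ contains an integer $i$, and then $x\in V_i$.

Let $\mathcal V$ consist of the nonempty sets among
$$U\cap V_i\quad(i\in\mathbb Z),\qquad U\cap T^jF\quad(0\le j<2M).$$
They are open and $2M$-free, and they cover $Z$ and miss $W$. Each point lies in at most three of them. An orbit visits $U$ at most $2M/q$ times in $2M$ consecutive times. So condition 2 of Lemma 2 holds with $\ell=6M/q$.

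**Step 3: the map $g$.** For $j\in\mathbb Z$, put
$$g_j(x)=G_r(T^{-r}x),\qquad\text{where } r\in\{0,\dots,N-1\},\quad r\equiv j\pmod N.$$
Then $\|g_j-f\|<\varepsilon$. Extend this family to real indices: let $g_t=g_j$ for $t\in[j,\,j+1-1/M]$, and interpolate linearly from $g_j$ to $g_{j+1}$ on $[j+1-1/M,\,j+1]$. Define
$$g(x)=g_{\tau(x)}(x).$$
This map is continuous, and $\|g-f\|<\varepsilon$. It remains to check that $B_Mg(A\cup P_p)$ is $k$-flat.

Blocks of period $r\le p$ form a subspace of dimension at most $dp\le k$. So $B_Mg(P_p)$ is $k$-flat.

Now let $x\in A$, and put $t_n=\tau(T^nx)$ for $0\le n<M$. By (1), $t_n\le\tau(x)+ns<0$. At most one of these times has $T^nx\in F$. So, again by (1), the times split into at most two intervals, on each of which $t_n$ is an arithmetic progression with difference $1+1/M$.

Along such an interval the fractional part of $t_n$ advances by $1/M$ modulo $1$. It therefore lies in $[1-1/M,1)$ at most once. Delete the times when it does. We have deleted at most two times, and we are left with at most four intervals, which we call *runs*.

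On a run, $g(T^nx)=g_{\lfloor t_n\rfloor}(T^nx)$, and $\lfloor t_n\rfloor$ increases by exactly $1$ at each step. Hence, whenever $\{n,\dots,n+N-1\}$ lies in a run and $N$ divides $\lfloor t_n\rfloor$, we have
$$\bigl(g(T^nx),\dots,g(T^{n+N-1}x)\bigr)=G(T^nx)\in G(X).$$
These intervals of length $N$ are disjoint, and they cover all but at most $2(N-1)$ times of each run. In total at most $8(N-1)+2\le8N$ times are uncovered.

Thus $B_Mg(x)$ lies in a product, in some order, of at most $M/N$ copies of $G(X)$ and at most $8N$ copies of $\mathbb R^d$. There are finitely many such products, and each is $(cM+8dN)$-flat. So $B_Mg(A)$ is $k$-flat, and Lemma 2 applies. ∎

For a system with the marker property, taking $A=X$ already proves Theorem A.

## 5. Periodic pairs, and the proof of Theorem A

**Lemma 4.** *Let $Y\subset X$ be closed with $\dim Y\le k$, and let $n\ge1$.*

(a) *Let $S\subset\mathbb R^{dn}$ be an affine subspace of codimension greater than $k$. Generically, $B_nf(x)\notin S$ for all $x\in Y$ such that the $n$ points $T^jx$ $(0\le j<n)$ are distinct.*

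(b) *Suppose $2k<dn$. Generically, $B_nf(x)\ne B_nf(y)$ for all $x,y\in Y$ such that the $2n$ points $T^jx,T^jy$ $(0\le j<n)$ are distinct.*

*Proof.* The points in (a) are covered by countably many compact sets $Z\subset Y$ for which the sets $T^jZ$, $0\le j<n$, are pairwise disjoint. The pairs in (b) are covered by countably many compact products $Z\times W\subset Y\times Y$ for which all $2n$ sets $T^jZ,T^jW$ are pairwise disjoint. On each such piece the required condition is open in $f$. We show that it is dense.

Given $f$ and $\varepsilon$, take $G$ from Lemma 1(a). The set $S-G(Y)$ in case (a), and the set $G(Y)-G(Y)$ in case (b), lies in finitely many proper affine subspaces of $\mathbb R^{dn}$. Choose a vector $a$ outside it with $\|a\|<\varepsilon$.

Define $f'$ on the disjoint compact sets above by requiring $B_nf'=G+a$ on $Z$ and, in case (b), $B_nf'=G$ on $W$. Tietze's theorem, applied to $f'-f$, extends $f'$ to $X$ with $\|f'-f\|\le2\varepsilon$. By the choice of $a$, the map $f'$ satisfies the condition. ∎

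**Corollary 5.** *If $\operatorname{perdim}(X,T)<d/2$, then generically $I_f$ is injective on $P$.*

*Proof.* For each $p$ with $P_p\neq\emptyset$, apply Lemma 4 with $Y=P_p$, $n=p$ and $k=\dim P_p<dp/2$. For a proper divisor $r$ of $p$, the blocks of period $r$ form a subspace of $\mathbb R^{dp}$ of codimension $d(p-r)\ge dp/2$. So by (a), generically $I_f(x)$ has the same least period as $x$ for every $x\in P$.

If distinct $x,y\in P$ then had the same image, they would have the same least period $p$. They would also lie on different orbits, since $y=T^jx$ with $0<j<p$ would give $I_f(x)$ period $j$. Generically, (b) excludes this. ∎

**Proof of Theorem A.** Let $A_i=Z_i\cup W_i$ be the sets given by the local marker property. Any two distinct non-periodic points lie in a common $A_i$. In particular every non-periodic $x$ lies in some $A_i$, as the pair $(x,Tx)$ shows. Apply Proposition 3 to all $A_i$ and all $p$. Generically, $I_f$ then separates every non-periodic point from every other point. Corollary 5 handles the remaining pairs. ∎

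## 6. Proof of Theorem B

This section does not use Proposition 3. Let $\kappa=\dim\Omega$, and note that $P\subset\Omega$.

**Pairs in $\Omega$.** For each $r\ge1$, apply Lemma 4(a) with $Y=\Omega$, $n=r+\kappa+1$, and $S$ the space of blocks of period $r$, which has codimension $d(\kappa+1)$. It follows that generically $I_f(x)$ is non-periodic for all $x\in\Omega\setminus P$. Another point of $\Omega$ with the same image as such an $x$ would be non-periodic and off the orbit of $x$. Lemma 4(b) with $n=2\kappa+1$ generically excludes this. Together with Corollary 5, this shows that $I_f$ is generically injective on $\Omega$.

**Pairs $(x,y)$ with $x\notin\Omega$ and $y\ne x$.** These are covered by countably many products $Z\times(X\setminus U)$, where $U$ is open and wandering and $Z\subset U$ is compact. We apply Lemma 2 with $W=X\setminus U$, $\mathcal V=\{U\}$ and $\ell=1$. By Baire's theorem, it suffices to prove the following claim.

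*Claim. The maps $g$ such that $B_Mg(X)$ is $m$-flat, for some $m$ and $M$ with $m+1<dM/2$, are dense in $\mathcal C$.*

Fix $f\in\mathcal C$ and $\varepsilon>0$. Let $\nu_n(x)$ be the number of real coordinates of $B_nf(x)$ that lie in $\varepsilon\mathbb Z$. Apply Lemma 4(a), with $Y=\Omega$ and with each nonempty $Y=P_p$, to the countably many subspaces obtained by fixing $\dim Y+1$ coordinates at values in $\varepsilon\mathbb Z$. After an arbitrarily small change of $f$, we obtain:

- $\nu_n(x)\le\kappa$ for all $n$ and all $x\in\Omega\setminus P$;
- $\nu_p(x)\le\dim P_p$ for all $x$ of least period $p$.

Since $\dim P_p\le\kappa$ and $\dim P_p<dp/2$, there is $c\in(0,d/2)$ with $\dim P_p\le cp$ for all $p$. A point of least period $p$ has $\nu_n\le(n/p+1)\dim P_p$. Hence $\nu_n\le cn+\kappa$ on all of $\Omega$, for every $n$.

Fix $n$ with $cn+\kappa<dn/2$. The set $\{\nu_n>cn+\kappa\}$ is closed, because $\varepsilon\mathbb Z$ is closed, and it misses $\Omega$. It is therefore covered by finitely many open wandering sets, say $b$ of them, and each orbit visits it at most $b$ times. For $M=Jn$ this gives
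$$m:=\max_X\nu_M\le J(cn+\kappa)+bdn.$$
Take $J$ so large that $m+1<dM/2$.

Consider the distances from the coordinates of $B_Mf(x)$ to $\varepsilon\mathbb Z$. The $(m+1)$-st smallest of them is a positive continuous function of $x$, so it exceeds some fixed $\delta\in(0,\varepsilon/2)$. Let $\sigma:\mathbb R\to\mathbb R$ be the continuous function that equals $(i+\frac12)\varepsilon$ on $[i\varepsilon+\delta,(i+1)\varepsilon-\delta]$ for each $i\in\mathbb Z$ and is affine on the gaps.

Apply $\sigma$ to each coordinate of $f$ to obtain $g$. Then $\|g-f\|\le\varepsilon$. For every $x$, all but at most $m$ coordinates of $B_Mg(x)$ lie in a fixed finite subset of $\varepsilon(\mathbb Z+\frac12)$. So $B_Mg(X)$ is $m$-flat. This proves the claim and the theorem. ∎
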